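\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm, mathrsfs}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\WM}{\mathscr{W}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\Pinv}{\mathcal{P}^{\mathrm{inv}}(F^\N)}
\newcommand{\Ique}{I^{\mathrm{que}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{A short proof of the quenched large deviation principle\\
for words cut from a Brownian path}
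\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of the quenched large deviation principle (LDP) of Birkner and
den Hollander~\cite{BdH} for the empirical process of the pieces into which a renewal
process with a polynomial tail cuts a Brownian path. The proof stays in continuous time
and does not use the quenched LDP for letter sequences. The upper bound follows from one
inequality that holds simultaneously for all ways of cutting the path, and the lower
bound from a second moment estimate. Neither bound needs a separate argument for word
laws that are non-ergodic or have infinite mean length. Of the renewal density we
require only the tail exponent, so the regularity assumption in \cite{BdH} can be dropped.
\end{abstract}


\section{Introduction and main result}
\label{intro}

A renewal process divides a random environment into pieces, called words. If the
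environment is i.i.d.\ and is averaged out, then the words are i.i.d.\ too, and their
empirical process obeys a classical \emph{annealed} LDP. If the environment is frozen,
then the renewal process may have to travel far to find atypical words, and the cost
depends on its tail. For sequences of letters, the resulting \emph{quenched} LDP is due
to Birkner~\cite{Bi08} for exponential tails and to Birkner, Greven and den
Hollander~\cite{BGdH10} for polynomial tails. A flaw in the latter proof, concerning
infinite mean word length, was repaired in \cite{BGdH23}. An extension to correlated
letters was given by den Hollander and Poisat~\cite{dHP14}. Birkner and den
Hollander~\cite{BdH} treated a Brownian environment by taking the discrete LDP as input
and passing to the limit through coarse-graining and truncation. We know of no other
proof of their theorem.

Our aim is to prove that theorem from scratch. The only LDP we take for granted is the
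annealed one.

Sections~\ref{setting}--\ref{LDPs} contain the notation and the statement, and
Section~\ref{disc} explains the idea and its relation to earlier work.
Section~\ref{proof} reduces the theorem to three propositions and constructs the test
function on which two of them rest. The propositions are proved in Section~\ref{props}.
Appendix~\ref{entropy} lists the textbook properties (E1)--(E4) of relative entropy
that we use.


\subsection{Words in continuous time}
\label{setting}

Let $X$ be a standard Brownian motion, with law $\WM$. Independently of $X$, let
$\tau_1,\tau_2,\dots$ be i.i.d.\ with law $\rho$ on $(0,\infty)$, and put
$T_i=\tau_1+\dots+\tau_i$, $T_0=0$. The joint law is denoted by $\Pr$. We assume that
$\rho$ has a Lebesgue density $\bar\rho\colon(0,\infty)\to[0,\infty)$ with
\begin{equation}
\label{tail}
\lim_{t\to\infty}\frac{\log\bar\rho(t)}{\log t}=-\alpha,\qquad \alpha\in(1,\infty).
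\end{equation}
In particular, $\E[T_M^b]<\infty$ for all $M\in\N$ and $0<b<\alpha-1$.

By a path we mean an $x\in C([0,\infty))$ with $x(0)=0$, and we write
$\theta^sx=x(s+\cdot)-x(s)$. A \emph{word} is a pair $y=(t,x)$ consisting of a length
$|y|=t>0$ and a path $x$ that is constant on $[t,\infty)$. The set $F$ of words is a
Polish space in the topology of the metric $|t-t'|+\|x-x'\|_\infty$. (The Skorohod-type
metric of \cite{BdH} gives the same topology, because Skorohod convergence to a
continuous limit is locally uniform.) For $0\le a<b$ let
\[
x[a,b]=\big(b-a,\,(\theta^ax)(\,\cdot\wedge(b-a))\big)\in F .
\]
The words cut from $X$ are $Y^{(i)}=X[T_{i-1},T_i]$, $i\in\N$, and their
\emph{empirical process} is
\begin{equation}
R_N=\frac1N\sum_{i=0}^{N-1}\delta_{\widetilde\theta^i(Y^{(1)},\dots,Y^{(N)})^{\mathrm{per}}},
\end{equation}
with $\mathrm{per}$ the periodic extension and $\widetilde\theta$ the shift on $F^\N$.
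It is a random element of the Polish space $\Pinv$ of shift-invariant laws on $F^\N$
with the weak topology. For a law $\lambda$ on $(0,\infty)$, let
\begin{equation}
q_\lambda=\int\lambda(dt)\,\LL(X[0,t])
\end{equation}
be the law of a Brownian word whose length has law $\lambda$. Under $\Pr$ the sequence
$Y=(Y^{(i)})_{i\in\N}$ has law $Q_\rho=q_\rho^{\otimes\N}$. Under any other law of words
we keep the symbols $Y^{(i)}$, $\tau_i$, $T_i$ for the words, their lengths and the sums
of their lengths.


\subsection{Large deviation principles}
\label{LDPs}

Write $h(\cdot\mid\cdot)$ for relative entropy and $\pi_M$ for the projection onto the
first $M$ words. For $Q\in\Pinv$, a law $q$ on $F$, and a law $\Psi$ on paths with
stationary increments, the specific relative entropies are
\begin{equation}
\label{sre}
H(Q\mid q^{\otimes\N})=\lim_{M\to\infty}\frac1M\,h(\pi_MQ\mid q^{\otimes M}),\qquad
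H(\Psi\mid\WM)=\lim_{t\to\infty}\frac1t\,h\big(\Psi|_{[0,t]}\mid\WM|_{[0,t]}\big).
\end{equation}
By superadditivity, both limits are suprema. We abbreviate
\[
h_M(Q)=h(\pi_MQ\mid q_\rho^{\otimes M}),\qquad H(Q)=H(Q\mid Q_\rho).
\]
The process-level LDP for i.i.d.\ sequences (Dembo and
Zeitouni~\cite[Section~6.5.3]{DZ}) reads as follows.

\begin{theorem}
\label{thm:ann}
{\rm\bf [Annealed LDP]}\\
The laws $\Pr(R_N\in\cdot\,)$ obey the LDP on $\Pinv$ with rate $N$ and rate function
$H$. The function $H$ is affine, its level sets are compact, and it vanishes only at
$Q_\rho$.
\end{theorem}

Let $\kappa$ denote \emph{concatenation}: the words are run through in order, each
starting at the height where the previous one ended. Finitely many words concatenate to
a word, and we put
\[
S_M=\kappa(Y^{(1)},\dots,Y^{(M)})\in F,\qquad |S_M|=T_M .
\]
Under any $Q\in\Pinv$ we have $T_M\to\infty$ a.s., so the whole sequence concatenates to
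a path $\kappa(Y)$. If $m_Q=\E_Q[\tau_1]<\infty$, then
\begin{equation}
\label{Psi}
\Psi_Q=\frac1{m_Q}\,\E_Q\Big[\int_0^{\tau_1}\delta_{\theta^s\kappa(Y)}\,ds\Big]
\end{equation}
is a law on paths with stationary increments. The \emph{truncation} of the word $(t,x)$
at level $\tr>0$ is $x[0,t\wedge\tr]$, and $[Q]_\tr$ is the law obtained from $Q$ by
truncating every word.

\begin{theorem}
\label{thm:que}
{\rm\bf [Quenched LDP]}\\
Assume \eqref{tail}. The limit
\begin{equation}
\label{Ique}
\Ique(Q)=\lim_{\tr\to\infty}\Big[H\big([Q]_\tr\mid[Q_\rho]_\tr\big)
+(\alpha-1)\,m_{[Q]_\tr}H\big(\Psi_{[Q]_\tr}\mid\WM\big)\Big]
\end{equation}
exists in $[0,\infty]$ for every $Q\in\Pinv$. For $\WM$-a.e.\ $X$, the laws
$\Pr(R_N\in\cdot\mid X)$ obey the LDP on $\Pinv$ with rate $N$ and rate function $\Ique$.
The function $\Ique$ is lower semi-continuous and affine, its level sets are compact,
and it vanishes only at $Q_\rho$. Furthermore,
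\begin{equation}
\label{Ifin}
\Ique(Q)=H(Q)+(\alpha-1)\,m_QH(\Psi_Q\mid\WM)\qquad\text{if } m_Q<\infty,
\end{equation}
and $\Ique(Q)=\liminf_{Q'\to Q,\,m_{Q'}<\infty}\Ique(Q')$ for every $Q$.
\end{theorem}

This is \cite[Theorem~1.2]{BdH}, together with the supplements stated directly below it.


\subsection{Discussion}
\label{disc}

{\bf 0.} The idea is the following. Let $j_M(Q)$ be the relative entropy of the single
long word $S_M$ with respect to a Brownian word with the same length distribution. We
prove the LDP with the rate function
\begin{equation}
\label{IJ}
H(Q)+(\alpha-1)J(Q),\qquad J(Q)=\lim_{M\to\infty}\frac{j_M(Q)}M ,
\end{equation}
which makes sense whether or not $m_Q$ is finite. Truncation is needed only to match
\eqref{IJ} with \eqref{Ique}.

Group the words into blocks of $M$. To specify approximately where a block of length $t$
ends takes about $\log t$ units of information. Hence, however a typical Brownian path
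is cut, the total atypicality of the blocks is at most about the sum of the logarithms
of their lengths (Lemma~\ref{lem:test}). Thus $R_N\approx Q$ forces the product of the
block lengths to be at least about $e^{NJ(Q)}$. This is a constraint on the lengths
alone, and its cost can be estimated under the annealed law. Since block lengths have
finite moments of all orders below $\alpha-1$, the cost is an extra factor
$e^{-(\alpha-1)NJ(Q)}$. Conversely, one word of length about $e^{NJ(Q)}$ is enough to
reach a suitable stretch of $X$.

\medskip\noindent
{\bf 1.} The route in \cite{BdH} rests on the discrete LDP of \cite{BGdH10,BGdH23}, whose
proof involves typical sets, ergodic decomposition and a projective limit over finite
alphabets. It then adds a comparison of discrete and continuous renewal weights, Bryc's
lemma, Gamma-convergence of rate functions, a second projective limit and an
approximation of $\rho$. None of these is used below. In \cite{BdH} it is also assumed
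that $\rho$ is supported on a half-line, with a density that is continuous and positive
in the interior and regularly varying at the endpoint. The authors expected this to be
unnecessary, and Theorem~\ref{thm:que} confirms it. We do not treat the separate results
of \cite{BdH} on other tails.

\medskip\noindent
{\bf 2.} Several ingredients are borrowed. Using one long first word in the lower bound
is the strategy of \cite[Section~4]{BGdH10}, a relative of the rare stretch strategy of
Bodineau and Giacomin~\cite{BG04}. We implement it with the truncated second moment
argument known from channel resolvability and importance sampling (Han and
Verd\'u~\cite{HV93}, Chatterjee and Diaconis~\cite{CD18}), and with the standard
approximation by independent blocks, which also appears in \cite[Appendix~B]{BdH}.
Summing over coarse-grained cut points against a summable power is familiar from
fractional moment estimates; see \cite[Lemma~2.1]{BGdH10} and Toninelli~\cite{To09}.
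Dominating many likelihood ratios by one mixture is a standard device in universal
coding. The difference $H-J$ in Lemma~\ref{lem:J} is the counterpart of the conditional
relative entropy of the word lengths given the concatenation, used in
\cite{Bi08,BGdH10}. Finally, \cite{BGdH23} contains further representations of the
discrete rate function. We have not compared \eqref{IJ} with them, and claim no priority
for this formula.


\section{Proof of Theorem~\ref{thm:que}}
\label{proof}

In Section~\ref{prep} we show that $J$ is well defined. In Section~\ref{three} we deduce
the theorem from three propositions. In Section~\ref{test} we prove the key lemma.


\subsection{Preparation: the entropy of the concatenation}
\label{prep}

For a random word $S$, let $j(S)=h(\LL(S)\mid q_{\LL(|S|)})$. By the chain rule (E3),
\begin{equation}
\label{jmin}
h(\LL(S)\mid q_\lambda)=h(\LL(|S|)\mid\lambda)+j(S)\ \ge\ j(S)
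\qquad\text{for every }\lambda .
\end{equation}
Let $j_M(Q)$ be $j(S_M)$ computed under $Q$, and let $J(Q)=\lim_{M\to\infty}j_M(Q)/M$
whenever the limit exists.

\begin{lemma}
\label{lem:J}
Let $H(Q)<\infty$. Then $J(Q)$ and $J([Q]_\tr)$, $\tr>0$, exist and lie in $[0,H(Q)]$,
and $\limsup_{\tr\to\infty}J([Q]_\tr)\le J(Q)$.
\end{lemma}

\begin{proof}
Let $\tr\in(0,\infty]$, with $[Q]_\infty=Q$. Draw $Y$ from $Q$, truncate the words, and
let $S$ be the concatenation of the first $M$ of them and $S'$ that of the next $N$.
Under $Q_\rho$ the law of $S$ would be of the form $q_\lambda$, so \eqref{jmin} and (E2)
give $j(S)\le h_M(Q)$. Now let $\lambda,\lambda'$ be the laws of $|S|,|S'|$.
Concatenation maps $q_\lambda\otimes q_{\lambda'}$ to $q_{\lambda*\lambda'}$. Hence, by
\eqref{jmin}, (E2) and (E3),
\[
j(\kappa(S,S'))\le h\big(\LL(S,S')\mid q_\lambda\otimes q_{\lambda'}\big)
=j(S)+j(S')+\MI(S;S').
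\]
The mutual information $\MI(S;S')$ is at most that of the two groups of words from which
$S$ and $S'$ are made, which is $h_{M+N}(Q)-h_M(Q)-h_N(Q)$. Therefore
$M\mapsto h_M(Q)-j_M([Q]_\tr)$ is superadditive. By Fekete's lemma $J([Q]_\tr)$ exists,
and
\begin{equation}
\label{sup}
H(Q)-J([Q]_\tr)=\sup_{M\in\N}\frac{h_M(Q)-j_M([Q]_\tr)}M,\qquad \tr\in(0,\infty].
\end{equation}

In view of \eqref{sup}, it remains to show that
$\limsup_{\tr\to\infty}j_M([Q]_\tr)\le j_M(Q)$ for fixed $M$. Let $\bar Q$ be the law on
$F^M$ under which the lengths are distributed as under $Q$ and, given the lengths, the
words are independent and Brownian. Put $\varphi=d\pi_MQ/d\bar Q$ and
$\eta(v)=v\log v-v+1\ge0$. Then $\E_{\bar Q}[\eta(\varphi)]\le h_M(Q)<\infty$ by (E3).
The event $\{T_M<\tr\}$ equals $\{|S|<\tr\}$, and $S=S_M$ on it. Using Jensen's
inequality on its complement, we get
\[
j_M([Q]_\tr)=\E_{\bar Q}\big[\eta\big(\E_{\bar Q}[\varphi\mid S]\big)\big]
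\le j_M(Q)+\E_{\bar Q}\big[\eta(\varphi)1_{\{T_M\ge\tr\}}\big].
\]
The last term vanishes as $\tr\to\infty$.
\end{proof}


\subsection{Reduction to three propositions}
\label{three}

Define $I(Q)=H(Q)+(\alpha-1)J(Q)$ if $H(Q)<\infty$, and $I(Q)=\infty$ otherwise. The
first two propositions are the local bounds with rate function $I$.

\begin{proposition}
\label{prop:up}
For every $Q\in\Pinv$ and $a<I(Q)$ there is an open set $\cO\ni Q$ such that
\begin{equation}
\label{up}
\limsup_{N\to\infty}\frac1N\log\Pr(R_N\in\cO\mid X)\le-a\qquad\text{a.s.}
\end{equation}
\end{proposition}

\begin{proposition}
\label{prop:low}
Let $H(Q)<\infty$. For every open set $\cO\ni Q$,
\begin{equation}
\label{low}
\liminf_{N\to\infty}\frac1N\log\Pr(R_N\in\cO\mid X)\ge-I(Q)\qquad\text{a.s.},
\end{equation}
and $\inf\{I(Q')\colon Q'\in\cO,\ m_{Q'}<\infty\}\le I(Q)$.
\end{proposition}

The third proposition expresses $J$ in terms of \eqref{Psi}.

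\begin{proposition}
\label{prop:id}
Let $H(Q)<\infty$. Then $J(Q)=\lim_{\tr\to\infty}m_{[Q]_\tr}H(\Psi_{[Q]_\tr}\mid\WM)$.
If $m_Q<\infty$, then also $J(Q)=m_QH(\Psi_Q\mid\WM)$.
\end{proposition}

To pass from annealed to quenched estimates we use the following consequence of Markov's
inequality and the Borel--Cantelli lemma: for any random variables $U_N\ge0$,
\begin{equation}
\label{BC}
\text{a.s.,}\qquad \E[U_N\mid X]\le N^2\,\E[U_N]\quad\text{for all large }N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:que}]
A sequence of laws on a Polish space that obeys an LDP with compact level sets is
exponentially tight \cite[Exercise~4.1.10]{DZ}. By Theorem~\ref{thm:ann} and \eqref{BC},
the laws $\Pr(R_N\in\cdot\mid X)$ are therefore a.s.\ exponentially tight.

Fix a countable base of $\Pinv$. Outside a single null set, the left-hand side of
\eqref{low} is at least $-\inf_\cO I$ for every basic $\cO$, and \eqref{up} holds for
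every basic $\cO$ and rational $a$ for which it holds a.s. This gives the lower bound
for all open sets and, by Proposition~\ref{prop:up} and a finite covering, the upper
bound for all compact sets. Exponential tightness extends the latter to closed sets.

If $a$ and $\cO$ are as in \eqref{up}, then \eqref{low} shows that $I\ge a$ on $\cO$.
Hence $I$ is lower semi-continuous. Since $H\le I\le\alpha H$, its level sets are
compact and its only zero is $Q_\rho$. On $\{H<\infty\}$, \eqref{jmin} gives
\[
j_M(Q)=h\big(\LL_Q(S_M)\mid q_{\rho^{*M}}\big)-h\big(\LL_Q(T_M)\mid\rho^{*M}\big).
\]
By (E4), each term is affine in $Q$ up to an error of at most $\log2$. So $J$ is affine
on $\{H<\infty\}$, and because $H$ is affine, so is $I$.

As $\tr\to\infty$, the $\sigma$-algebras generated by the truncation maps increase and
generate the Borel $\sigma$-algebra of $F^M$. By (E2) and an exchange of two suprema,
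$H([Q]_\tr\mid[Q_\rho]_\tr)\uparrow H(Q)$. Together with Proposition~\ref{prop:id}, this
shows that the limit \eqref{Ique} exists and equals $I(Q)$, and that \eqref{Ifin} holds.
(If $H(Q)=\infty$, then all these expressions are infinite.) The last claim of the
theorem follows from lower semi-continuity and the last claim of
Proposition~\ref{prop:low}.
\end{proof}


\subsection{A test function that is controlled for all cut points}
\label{test}

The next lemma provides a function $D$ of a block that is large on average under $Q$,
but whose sum along a Brownian path stays bounded, wherever the blocks are placed. For
$u\in(0,\infty)^n$ we write $|u|=u_1+\dots+u_n$ and
\[
\cut_u(x)=\big(x[0,u_1],\,x[u_1,u_1+u_2],\,\dots,\,x[\,|u|-u_n,|u|\,]\big)\in F^n.
\]

\begin{lemma}
\label{lem:test}
Let $H(Q)<\infty$, $\gamma>1$ and $\eps>0$. There are arbitrarily large $M\in\N$ for
which there is a $G\in C_b(F)$ such that
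\[
D(y)=G(y)-c(|y|),\qquad c(t)=3\log M+\gamma\log(2+t),
\]
has the following properties.
\begin{itemize}
\item[{\rm(1)}] $\E_Q[D(S_M)]\ge M(J(Q)-\eps)$.
\item[{\rm(2)}] For each $t\in\N\cup\{\infty\}$ there is a measurable function $\Xi_t$ of
the path up to time $t$, with values in $[M^{-3},\infty]$ and $\E[\Xi_t(X)]\le1$, such
that for all paths $x$, all $k\in\N_0$ and all real $0\le s_0<\dots<s_k\le t$,
\begin{equation}
\label{path}
\sum_{i=1}^kD\big(x[s_{i-1},s_i]\big)\le c(s_0)+\log\Xi_t(x).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We define $G$ in Step 1, and verify (1) and (2) in Steps 2 and 3.

\step{1}
By (E1) there are $\ell\in\N$ and $f_0\in C_b(F^\ell)$ with
$\int e^{f_0}\,dq_\rho^{\otimes\ell}=1$ and $\int f_0\,d\pi_\ell Q\ge\ell(H(Q)-\eps/2)$.
For $M\in\ell\N+2$, let $f\in C_b(F^{M-2})$ be the sum of $f_0$ over the $(M-2)/\ell$
consecutive disjoint groups of $\ell$ words. Then $\int e^f\,dq_\rho^{\otimes(M-2)}=1$
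and $\|f\|_\infty\le M\|f_0\|_\infty$. For a word $y=(t,x)$ put
\begin{equation}
\label{Z}
Z(y)=\int_{1/M}^Mds\int\rho^{\otimes(M-2)}(du)\,1_{\{s+|u|<t\}}\,e^{f(\cut_u(\theta^sx))},
\qquad G=\log(1+Z).
\end{equation}
Thus $Z(y)$ is a partition function for $M-2$ words placed inside $y$, with neither end
pinned. It is bounded, and it is continuous by dominated convergence.

\step{2}
We first note that
\begin{equation}
\label{logT}
\E_Q[\log(2+T_M)]=o(M),\qquad M\to\infty.
\end{equation}
Indeed, (E1) applied to $b\log(1+\tau_1)$ with $0<b<\alpha-1$ shows that
$\E_Q[\log(1+\tau_1)]<\infty$, and
$\log(2+T_M)\le\log(2+M^2)+\sum_{i=1}^M1_{\{\tau_i>M\}}\log(1+\tau_i)$.

Write $\hat f=f(Y^{(2)},\dots,Y^{(M-1)})$ and
\[
B=\big\{1/M\le\tau_1\le M,\ \bar\rho(\tau_1)\le M,\ \bar\rho(\tau_M)\le M\big\}.
\]
By shift-invariance, $Q(B)\to1$ as $M\to\infty$. Since $h_M(Q)\le MH(Q)$, it follows that
\begin{equation}
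\label{fB}
\E_Q[1_B\hat f\,]\ge h_M(Q)-\eps M/2-o(M).
\end{equation}
Under $\Pr$, take $s=\tau_1$, $u=(\tau_2,\dots,\tau_{M-1})$ and $t=T_M$ as integration
variables. On $B$ the density $\bar\rho(s)\bar\rho(t-s-|u|)$ is at most $M^2$. Hence,
for measurable $v\colon F\to[0,\infty)$,
\begin{equation}
\label{unpin}
\E\big[1_B\,e^{\hat f}\,v(S_M)\big]\le M^2\int_0^\infty dt\ \E\big[(Zv)(X[0,t])\big].
\end{equation}
Let $\psi$ be the density of $\LL_Q(S_M)$ with respect to $q_\lambda$, where
$\lambda=\LL_Q(T_M)$, so that $j_M(Q)=\E_Q[\log\psi(S_M)]$. We have
$\E[\psi(X[0,t])]=1$ for $\lambda$-a.e.\ $t$. Setting $\psi=1$ on words of the
exceptional lengths, we may assume this for all $t$. Then $\E[\psi(S_M)]=1$. Put
\[
K=\hat f-G(S_M)-2\log\big(M(1+T_M)\big).
\]
Apply \eqref{unpin} to $v(y)=\psi(y)e^{-G(y)}M^{-2}(1+|y|)^{-2}$ and use $Ze^{-G}\le1$.
This gives $\E[1_Be^K\psi(S_M)]\le\int_0^\infty(1+t)^{-2}dt=1$, and therefore
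$\E[e^{1_BK}\psi(S_M)]\le2$. By (E1),
\[
\E_Q[1_BK]+j_M(Q)\le h_M(Q)+\log2 .
\]
Inserting \eqref{logT} and \eqref{fB}, and using $G\ge0$, we obtain
$\E_Q[G(S_M)]\ge j_M(Q)-\eps M/2-o(M)$. As $\E_Q[c(T_M)]=o(M)$ by \eqref{logT}, property
(1) holds for all large $M\in\ell\N+2$.

\step{3}
For $a\le b$ in the grid $\mathbb{G}=M^{-1}\N_0$, let
\[
Z_{a,b}(x)=\int_a^{a+M}ds\int\rho^{\otimes(M-2)}(du)\,1_{\{s+|u|<b\}}\,
e^{f(\cut_u(\theta^sx))}.
\]
This depends only on the increments of $x$ in $[a,b]$, and $\E[Z_{a,b}(X)]\le M$. Put
$p(a)=M^{-3}(1+a)^{-\gamma}$ and
\[
\Xi_t(x)=\sum_{k\in\N_0}\ \sum_{\substack{a_0,\dots,a_k\in\mathbb{G}\\ a_0\le\dots\le a_k\le t}}
p(a_0)\prod_{i=1}^kp(a_i-a_{i-1})\big(1+Z_{a_{i-1},a_i}(x)\big).
\]
Since $\sum_{a\in\mathbb{G}}p(a)\le M^{-2}\sum_{n\in\N}n^{-\gamma}$, we have
$(1+M)\sum_{a\in\mathbb{G}}p(a)\le\frac12$ for large $M$. Independence of Brownian
increments then gives $\E[\Xi_t(X)]\le\sum_{k\in\N_0}2^{-k-1}=1$.

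Given $s_0<\dots<s_k\le t$, let $a_i=\lceil Ms_i\rceil/M$. Then $a_i\le t$ and
$s_i\le a_i\le s_i+1/M$. Comparing domains of integration, we see that
$Z(x[s_{i-1},s_i])\le Z_{a_{i-1},a_i}(x)$. Also $p(a_0)\ge e^{-c(s_0)}$ and
$p(a_i-a_{i-1})\ge e^{-c(s_i-s_{i-1})}$. Keeping only the term $(a_0,\dots,a_k)$ in
$\Xi_t(x)$, we get \eqref{path}.
\end{proof}


\section{Proof of Propositions~\ref{prop:up}--\ref{prop:id}}
\label{props}


\subsection{Proof of Proposition~\ref{prop:up}}

\begin{proof}
If $H(Q)=\infty$, then $H>a$ on a closed neighbourhood of $Q$, and the claim follows
from Theorem~\ref{thm:ann} and \eqref{BC}. So let $H(Q)<\infty$. Choose $\beta,\eps>0$
and $\gamma>1$ with $\beta\gamma<\alpha-1$ and $H(Q)+\beta(J(Q)-\eps)>a$. Apply
Lemma~\ref{lem:test}, with $M$ so large that
\begin{equation}
\label{Mlarge}
h_M(Q)-1+\beta M(J(Q)-\eps)>Ma .
\end{equation}
Because $\beta\gamma<\alpha-1$, the constant $C=\E[e^{\beta c(T_M)}]$ is finite. The
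relative entropy of $\pi_MQ$ with respect to the law
$C^{-1}e^{\beta c(T_M)}q_\rho^{\otimes M}$ is $h_M(Q)-\beta\E_Q[c(T_M)]+\log C$. Take a
near-optimiser in (E1) for this pair and subtract $\log C$ from it. The result is a
$g\in C_b(F^M)$ with
\begin{equation}
\label{g}
\int e^{g+\beta c(T_M)}\,dq_\rho^{\otimes M}=1,\qquad
\int g\,d\pi_MQ\ge h_M(Q)-\beta\,\E_Q[c(T_M)]-1 .
\end{equation}
Put
\[
\Phi=g+\beta\,G\circ\kappa\in C_b(F^M),\qquad
\cO=\Big\{Q'\in\Pinv\colon\int\Phi\,d\pi_MQ'>Ma\Big\}.
\]
The set $\cO$ is open, and it contains $Q$ by \eqref{Mlarge}, \eqref{g} and
Lemma~\ref{lem:test}(1).

Write $\Phi_i$ and $g_i$ for the values of $\Phi$ and $g$ at
$(Y^{(i+1)},\dots,Y^{(i+M)})$. For $0\le r<M$ let
$\Lambda_r=\{0\le i\le N-M\colon i\equiv r\bmod M\}$. If $R_N\in\cO$, then
$\sum_{i=0}^{N-M}\Phi_i\ge NMa-M\|\Phi\|_\infty$, and so
$\sum_{i\in\Lambda_r}\Phi_i\ge Na-\|\Phi\|_\infty$ for some $r$. On the other hand,
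\eqref{path} with the cut points $T_r,T_{r+M},T_{r+2M},\dots$ gives
\[
\exp\Big[\sum_{i\in\Lambda_r}\Phi_i\Big]\le\Xi_\infty(X)^\beta\,\Theta_{r,N},\qquad
\Theta_{r,N}=e^{\beta c(T_r)}\prod_{i\in\Lambda_r}e^{g_i+\beta c(T_{i+M}-T_i)}.
\]
The factors of $\Theta_{r,N}$ depend on disjoint groups of words, so
$\E[\Theta_{r,N}]=\E[e^{\beta c(T_r)}]\le C$ by \eqref{g}. By \eqref{BC}, a.s.\ for all
large $N$,
\[
\Pr(R_N\in\cO\mid X)
\le e^{\|\Phi\|_\infty-Na}\,\Xi_\infty(X)^\beta\sum_{r=0}^{M-1}\E[\Theta_{r,N}\mid X]
\le e^{\|\Phi\|_\infty-Na}\,\Xi_\infty(X)^\beta\,MCN^2 .
\]
Since $\Xi_\infty(X)$ is a.s.\ finite and does not depend on $N$, \eqref{up} follows.
\end{proof}


\subsection{Proof of Proposition~\ref{prop:low}}

\begin{proof}
Let $\mu$ be a law on $F^M$ with $h_\mu=h(\mu\mid q_\rho^{\otimes M})<\infty$ and with
$T_M\le L$ $\mu$-a.s., for some $L<\infty$. Let $j_\mu\le h_\mu$ be $j(S_M)$ computed
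under $\mu$. Regard $\mu^{\otimes\N}$ as a law on $F^\N$, and let
$Q^\mu=\frac1M\sum_{i=0}^{M-1}\mu^{\otimes\N}\circ\widetilde\theta^{-i}\in\Pinv$. In
Steps 1 and 2 we show that, for every open $\cO\ni Q^\mu$,
\begin{equation}
\label{lowmu}
\liminf_{N\to\infty}\frac1N\log\Pr(R_N\in\cO\mid X)\ge-\frac{h_\mu+(\alpha-1)j_\mu}M
\qquad\text{a.s.}
\end{equation}
In Step 3 we approximate $Q$ by such laws.

\step{1}
Fix $\eps>0$. We may assume that $\cO$ is given by finitely many conditions
$|\int g\,dQ'-\int g\,dQ^\mu|<2\delta$, where each $g$ is bounded, continuous and depends
on finitely many words. Let $\cO'$ be the same set with $\delta$ in place of $2\delta$.
Put $\lambda=\LL_\mu(T_M)$, $\varphi=d\mu/dq_\rho^{\otimes M}$ and
$\psi=d\LL_\mu(S_M)/dq_\lambda$. Let $A_k$ be the set of $(z_1,\dots,z_k)\in(F^M)^k=F^{kM}$
that have total length at most $kL$, have their empirical process in $\cO'$, and satisfy
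\begin{equation}
\label{typ}
\prod_{i=1}^k\varphi(z_i)\le e^{k(h_\mu+\eps)},\qquad
\prod_{i=1}^k\psi(\kappa(z_i))\le e^{k(j_\mu+\eps)}.
\end{equation}
By the law of large numbers, $\mu^{\otimes k}(A_k)\to1$ as $k\to\infty$. Define
\[
V_k(x)=\int\rho^{\otimes kM}(du)\,\big(1_{A_k}\varphi^{\otimes k}\big)(\cut_u(x)).
\]
This depends only on the path up to time $kL$, and $\E[V_k(X)]=\mu^{\otimes k}(A_k)$.

The measure $V_k\,d\WM$ is obtained from $1_{A_k}\mu^{\otimes k}$ by concatenating all
words and continuing with an independent Brownian motion. By \eqref{typ}, the image of
$1_{A_k}\mu^{\otimes k}$ under $(z_i)\mapsto(\kappa(z_i))$ is at most
$e^{k(j_\mu+\eps)}q_\lambda^{\otimes k}$. Concatenating and continuing turns
$q_\lambda^{\otimes k}$ into $\WM$. Hence
\begin{equation}
\label{Vbd}
V_k\le e^{k(j_\mu+\eps)}\qquad\WM\text{-a.s.}
\end{equation}

\step{2}
Put
\[
d_k=e^{k(j_\mu+2\eps)},\qquad \bar V_k=\frac1{d_k}\int_{d_k}^{2d_k}V_k(\theta^sX)\,ds .
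\]
The variables $V_k(\theta^sX)$ and $V_k(\theta^{s'}X)$ are independent when
$|s-s'|\ge kL$. By \eqref{Vbd}, their covariance is always at most $e^{k(j_\mu+\eps)}$.
So $\mathrm{Var}(\bar V_k)\le2kLe^{-k\eps}$, while $\E[\bar V_k]\to1$. By Chebyshev's
inequality and the Borel--Cantelli lemma, a.s.\ $\bar V_k\ge\frac12$ for all large $k$.

Let $kM<N\le(k+1)M$ with $k$ large. If $(Y^{(2)},\dots,Y^{(kM+1)})\in A_k$, then
$R_N\in\cO$, because the at most $M$ other words change each of the integrals defining
$\cO$ by $O(1/k)$. Restrict $\tau_1$ to $[d_k,2d_k]$, and use the first bound in
\eqref{typ} and then \eqref{tail}. This gives, a.s.\ for large $k$,
\[
\Pr(R_N\in\cO\mid X)\ge e^{-k(h_\mu+\eps)}\int_{d_k}^{2d_k}\bar\rho(s)V_k(\theta^sX)\,ds
\ge e^{-k(h_\mu+\eps)}\,(2d_k)^{-\alpha-\eps}\,\frac{d_k}2 .
\]
Letting $N\to\infty$ and then $\eps\downarrow0$ along a sequence, we get \eqref{lowmu}.

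\step{3}
Let $H(Q)<\infty$ and take $\mu=\pi_MQ(\,\cdot\mid T_M\le L)$. The conditioning
multiplies $\varphi$ by $1_{\{T_M\le L\}}/Q(T_M\le L)$ and leaves $\psi$ unchanged.
Hence, as $L\to\infty$, dominated convergence gives $h_\mu\to h_M(Q)$ and
$j_\mu\to j_M(Q)$, while $Q^\mu\to Q^{\pi_MQ}$. Moreover, $Q^{\pi_MQ}\to Q$ as
$M\to\infty$, because the two laws of the first $n$ words differ by at most $n/M$ in
total variation.

Thus, given an open $\cO\ni Q$, we can choose $M$ and $L$ such that $Q^\mu\in\cO$ and
$[h_\mu+(\alpha-1)j_\mu]/M$ is as close to $I(Q)$ as we like. So \eqref{lowmu} implies
\eqref{low}. Finally, \eqref{lowmu} and Proposition~\ref{prop:up} show that
$I(Q^\mu)\le[h_\mu+(\alpha-1)j_\mu]/M$. Since $m_{Q^\mu}\le L$, the last claim follows.
\end{proof}


\subsection{Proof of Proposition~\ref{prop:id}}

\begin{proof}
Fix $\eps>0$, and take $M$ and $D$ from Lemma~\ref{lem:test}, applied to $Q$ with
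$\gamma=2$. In Steps 1 and 2 we show that \emph{every} $Q'\in\Pinv$ with $m_{Q'}<\infty$
satisfies
\begin{equation}
\label{sandwich}
\frac1M\,\E_{Q'}[D(S_M)]\ \le\ m_{Q'}H(\Psi_{Q'}\mid\WM)\ \le\
\liminf_{N\to\infty}\frac{j_N(Q')}N .
\end{equation}
In Step 3 we apply this to $[Q]_\tr$ and to $Q$.

\step{1}
Let $\ell>0$, and let $g$ be a bounded continuous function of the path up to time $\ell$
with $\E[e^{g(X)}]=1$. For a word $(t,x)$ put
\[
\Gamma(t,x)=\frac1\ell\int_0^{(t-\ell)_+}g(\theta^sx)\,ds
=\frac1\ell\int_0^\ell ds\sum_{n\in\N_0\colon s+(n+1)\ell\le t}g(\theta^{s+n\ell}x).
\]
Under $\WM$ the terms of the sum are independent, so Jensen's inequality gives
$\E[e^{\Gamma(X[0,t])}]\le1$ for every $t$. By (E1), shift-invariance and \eqref{Psi},
\[
j_N(Q')\ge\E_{Q'}[\Gamma(S_N)]
\ge\frac1\ell\,\E_{Q'}\Big[\int_0^{T_N}g(\theta^s\kappa(Y))\,ds\Big]-\|g\|_\infty
=\frac{Nm_{Q'}}\ell\int g\,d\Psi_{Q'}-\|g\|_\infty .
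\]
Divide by $N$, let $N\to\infty$, and take the supremum over $g$ and $\ell$. This gives
the second inequality in \eqref{sandwich}.

\step{2}
Extend $Q'$ to a shift-invariant law on $F^\Z$, with cut points $(T_i)_{i\in\Z}$ and
$T_0=0$. The variables $D_i=D(\kappa(Y^{(i+1)},\dots,Y^{(i+M)}))$ are integrable. Let
$t\in\N$ and $s\in[0,T_1)$. Apply \eqref{path} to the path $\theta^s\kappa(Y)$ and the
cut points $T_i-s\le t$, $i\in\N$, once for each residue class of $i$ modulo $M$. (For a
class without such points, take $k=0$ and $s_0=0$.) Adding up, we get
\[
\sum_{i\in\N}D_i\,1_{\{T_{i+M}-s\le t\}}\le M\big[c(t)+\log\Xi_t(\theta^s\kappa(Y))\big].
\]
Integrate over $s\in[0,T_1)$ and take the expectation under $Q'$. By \eqref{Psi}, (E1)
and \eqref{sre}, the right-hand side yields at most
$Mm_{Q'}[c(t)+tH(\Psi_{Q'}\mid\WM)]$. On the left-hand side we shift the $i$-th term by
$i$ words, as in the proof of Campbell's formula, and obtain
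\[
\sum_{i\in\N}\E_{Q'}\Big[D_0\int_{T_{-i}}^{T_{1-i}}1_{\{T_M-s\le t\}}\,ds\Big]
=\E_{Q'}\big[D_0\,(t-T_M)_+\big].
\]
Here we use that $T_{-i}\to-\infty$ a.s.; the same computation with $|D_i|$ justifies
the use of Fubini's theorem. Divide by $t$ and let $t\to\infty$ to get the first
inequality in \eqref{sandwich}.

\step{3}
Since $G$ is bounded, $c$ is increasing and $\E_Q[c(T_M)]<\infty$, dominated convergence
gives $\E_{[Q]_\tr}[D(S_M)]\to\E_Q[D(S_M)]$ as $\tr\to\infty$. Combining
Lemma~\ref{lem:test}(1), \eqref{sandwich} for $Q'=[Q]_\tr$, and Lemma~\ref{lem:J}, we
find
\begin{align*}
J(Q)-\eps&\le\liminf_{\tr\to\infty}m_{[Q]_\tr}H(\Psi_{[Q]_\tr}\mid\WM)\\
&\le\limsup_{\tr\to\infty}m_{[Q]_\tr}H(\Psi_{[Q]_\tr}\mid\WM)
\le\limsup_{\tr\to\infty}J([Q]_\tr)\le J(Q).
\end{align*}
If $m_Q<\infty$, then \eqref{sandwich} for $Q'=Q$ gives
$J(Q)-\eps\le m_QH(\Psi_Q\mid\WM)\le J(Q)$. Since $\eps$ is arbitrary, both claims follow.
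\end{proof}


\appendix

\section{Basic facts about relative entropy}
\label{entropy}

For laws $\mu,\nu$ on a Polish space, $h(\mu\mid\nu)$ is $\int\log(d\mu/d\nu)\,d\mu$ if
$\mu\ll\nu$, and $\infty$ otherwise. For (E1)--(E3), see
\cite[Lemma~6.2.13 and Appendix~D]{DZ} and Gray~\cite{Gr}.

\begin{itemize}
\item[(E1)] \emph{Variational formula.} We have
$h(\mu\mid\nu)=\sup\{\int f\,d\mu\colon f\in C_b,\ \int e^f\,d\nu=1\}$. Moreover,
$\int f\,d\mu\le h(\mu\mid\nu)+\log\int e^f\,d\nu$ for every measurable
$[-\infty,\infty]$-valued $f$ whose negative part is $\mu$-integrable and for which
$\int e^f\,d\nu>0$.

\item[(E2)] \emph{Monotonicity.} Applying the same measurable map to $\mu$ and $\nu$ does
not increase $h(\mu\mid\nu)$. Along an increasing family of $\sigma$-algebras that
generates the Borel $\sigma$-algebra, the relative entropies of the restrictions
increase to $h(\mu\mid\nu)$.

\item[(E3)] \emph{Chain rule.} For a random variable $U$ with values in a Polish space,
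\[
h(\mu\mid\nu)=h\big(\LL_\mu(U)\mid\LL_\nu(U)\big)
+\E_\mu\big[h\big(\mu(\,\cdot\mid U)\mid\nu(\,\cdot\mid U)\big)\big].
\]
In particular, with the mutual information
$\MI(U;U')=h(\LL(U,U')\mid\LL(U)\otimes\LL(U'))\ge0$,
\[
h\big(\LL(U,U')\mid\nu\otimes\nu'\big)=h(\LL(U)\mid\nu)+h(\LL(U')\mid\nu')+\MI(U;U').
\]
This also gives the superadditivity used in \eqref{sre}.

\item[(E4)] \emph{Mixtures.} If $h(\mu\mid\nu)$ and $h(\mu'\mid\nu)$ are finite and
$a\in(0,1)$, then
\[
0\le a\,h(\mu\mid\nu)+(1-a)\,h(\mu'\mid\nu)-h\big(a\mu+(1-a)\mu'\mid\nu\big)\le\log2 .
\]
The first inequality is convexity. The second holds because the density of the mixture
is at least $a\,d\mu/d\nu$ and at least $(1-a)\,d\mu'/d\nu$.
\end{itemize}


\end{document}
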